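\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Jd}{\mathcal{J}^\delta}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\begin{document}

\title[Nonlocal fronts around an obstacle]{Nonlocal bistable fronts around an obstacle: a short proof}
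\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a bistable equation with nonlocal diffusion outside a compact obstacle. Brasseur and Coville proved that it has a unique entire solution emanating from a planar front, that this solution increases in time, and that it converges to a stationary state which tends to $1$ at infinity. We give a short, self-contained proof of their theorem. The planar front solves the equation up to an error which is integrable in time, simply because its profile is monotone and bounded. A single stability estimate then yields existence, uniqueness and monotonicity. The inequality behind that estimate also gives the limit at infinity of the stationary state. No decay estimate on the front is needed, and one assumption of the original theorem is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Travelling waves have been the standard description of biological invasions since the work of Fisher \cite{Fisher} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. For bistable nonlinearities, their stability was established by Fife and McLeod \cite{FM}. The corresponding theory for long range dispersal goes back to Bates, Fife, Ren and Wang \cite{BFRW} and to Chen \cite{Chen}.

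When the habitat contains an obstacle $K$, planar waves are in general no longer solutions. For the equation $\partial_tu=\Delta u+f(u)$ in $\Omega=\R^N\setminus K$ with Neumann conditions, Berestycki, Hamel and Matano \cite{BHM} showed that their role is taken by a unique entire solution which looks like a planar wave in the remote past. Brasseur and Coville \cite{BC} proved a counterpart of this result for the nonlocal problem
\begin{equation}
\partial_tu=Lu+f(u)\ \text{ in }\R\times\Ob,\qquad Lu(x):=\int_\Omega J(\delta(x,y))\,(u(y)-u(x))\dd y, \tag{P}\label{P}
\end{equation}
where the distance $\delta$ describes how individuals travel around or across $K$. For the Euclidean distance, see also Qiao, Li and Sun \cite{QLS}.

The proofs in \cite{BC,QLS} follow \cite{BHM}. The solution is trapped between barriers made of the front and its mirror image. Checking these barriers takes a long case analysis, which relies on the exact exponential behaviour of the front and on its convexity near $-\infty$. Monotonicity and uniqueness are then proved separately. Finally, in \cite{BC}, the limit at infinity of the stationary state is obtained by adapting \cite[Lemma 7.2]{BCHV}, which rests on an auxiliary problem in large balls. Recent work on local equations \cite{BHM2,Guo,YS} also begins with a pair of barriers defined near $t=-\infty$, and then turns to monotonicity and uniqueness.

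The purpose of this note is to prove the main theorem of \cite{BC} without these ingredients. Apart from the existence of the front, which is a hypothesis of the theorem, we use only textbook analysis.

\subsection{Notations and definitions}

We write $B_R$ for the open ball of radius $R$ centred at the origin, $v^\pm:=\max\{\pm v,0\}$, and $\|\cdot\|$ for the $L^\infty$ norm. Supports of kernels are essential supports. We set
$$ k(x,y):=J(\delta(x,y)),\qquad \Jd(x):=\int_\Omega k(x,y)\dd y,\qquad L_0v(x):=\int_{\R^N}J(|y|)\,(v(x+y)-v(x))\dd y. $$
The following notions come from \cite{BC}.

\begin{de}
A distance $\delta$ on $\Ob$ is \emph{quasi-Euclidean} if $\delta(x,y)\ge|x-y|$, with equality whenever $[x,y]\subset\Ob$. The pair $(\Omega,\delta)$ has the \emph{$J$-covering property} if, for every $x\in\Ob$, the sets $\Pi_0:=\{x\}$ and $\Pi_{j+1}:=\bigcup_{y\in\Pi_j}\supp k(y,\cdot)$, $j\ge0$, cover $\Ob$.
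\end{de}

As in \cite{BC}, the notation $u\in C^2(\R,C^{0,\alpha}(\Ob))$ means that $u(\cdot,x)\in C^2(\R)$ and $u(t,\cdot)\in C^{0,\alpha}(\Ob)$ for all $(t,x)$. A \emph{bounded entire solution} is a bounded measurable function which is locally absolutely continuous in $t$ for a.e.\ $x$ and satisfies \eqref{P} a.e. Functions which agree a.e.\ are identified.

\subsection{Assumptions}

Our assumptions are those of \cite{BC}. First,
\begin{equation}\label{C1}
K\subset\R^N\text{ is compact, }\ \Omega:=\R^N\setminus K\text{ is connected, and }\delta\text{ is quasi-Euclidean.}
\end{equation}
The nonlinearity is bistable: for some $\theta\in(0,1)$,
\begin{equation}\label{C2}
\begin{cases}
f\in C^{1,1}([0,1]),\quad f(0)=f(\theta)=f(1)=0,\quad f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\\
f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1).
\end{cases}
\end{equation}
It is extended to $\R$ by its tangent lines at $0$ and $1$. The function $J:[0,\infty)\to[0,\infty)$ is measurable, vanishes outside a bounded interval, and satisfies
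\begin{equation}\label{C3}
\begin{cases}
\int_{\R^N}J(|y|)\dd y=1,\quad \Jd\text{ is bounded},\quad (\Omega,\delta)\text{ has the $J$-covering property},\\
x\mapsto k(x,\cdot)\text{ is continuous from }\Ob\text{ to }L^1(\Omega).
\end{cases}
\end{equation}
With $J_1(y_1):=\int_{\R^{N-1}}J(|(y_1,y')|)\dd y'$, there are $c>0$ and an increasing $\phi\in C(\R)$ such that
\begin{equation}\label{C4}
c\,\phi'=J_1\ast\phi-\phi+f(\phi)\ \text{ in }\R,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1.
\end{equation}
Lastly, for some $\alpha\in(0,1)$,
\begin{equation}\label{C5}
[J]_\alpha:=\sup_{x\ne y\text{ in }\Omega}\frac{\|k(x,\cdot)-k(y,\cdot)\|_{L^1(\Omega)}}{|x-y|^\alpha}<\infty
\quad\text{and}\quad
\gamma:=\inf_\Omega\Jd-\max_{[0,1]}f'>0.
\end{equation}
The first condition in \eqref{C5} is written $J\in\mathbb{B}^\alpha_{1,\infty}(\Omega;\delta)$ in \cite{BC}.

\section{Main results}

\subsection{The entire solution}

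The following is \cite[Theorem 2.1]{BC}, with one assumption fewer.

\begin{theo}\label{TH}
Assume \eqref{C1}--\eqref{C5}. Then \eqref{P} has an entire solution $u\in C^2(\R,C^{0,\alpha}(\Ob))$ such that $0<u<1$ and $\partial_tu>0$ in $\R\times\Ob$, and
\begin{equation}\label{past}
|u(t,x)-\phi(x_1+ct)|\underset{t\to-\infty}{\longrightarrow}0\ \text{ uniformly in }x\in\Ob.
\end{equation}
It is the only bounded entire solution satisfying \eqref{past}. Moreover, there is a continuous solution $u_\infty:\Ob\to(0,1]$ of
\begin{equation}
Lu_\infty+f(u_\infty)=0\ \text{ in }\Ob,\qquad u_\infty(x)\to1\ \text{ as }|x|\to\infty, \tag{$P_\infty$}\label{Pinf}
\end{equation}
such that
\begin{equation}\label{future}
|u(t,x)-u_\infty(x)\,\phi(x_1+ct)|\underset{t\to+\infty}{\longrightarrow}0\ \text{ locally uniformly in }x\in\Ob.
\end{equation}
\end{theo}

\begin{remark}
In \cite{BC}, the assertions on $u_\infty$ require in addition that $J(|\cdot|)\in W^{1,1}(\R^N)$, $\max f'<1$ and $\int_0^1f>0$. We do not use this assumption.
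\end{remark}

The proof also gives \cite[Theorem 2.6]{BC} in a few lines.

\begin{cor}\label{COR}
Every measurable solution $\widetilde u:\Omega\to[0,1]$ of \eqref{Pinf} satisfies $\widetilde u\ge u_\infty$ a.e. In particular, $u_\infty\equiv1$ if and only if \eqref{Pinf} has no solution with values in $[0,1]$ other than $1$.
\end{cor}

The results of \cite{BC} on convex obstacles and on transition fronts are separate theorems, which we do not discuss.

\subsection{Strategy of the proof}

The obstacle acts on $\phi(x_1+ct)$ only through the oscillation of this function on a fixed ball, and this oscillation is integrable in time (Lemma~\ref{LE:defect}). We combine this fact with the inequality
$$\kappa c\,\phi'-f'(\phi)\ge2\omega>0,$$
which holds on $\R$ for large $\kappa$ and survives small perturbations (Lemma~\ref{LE:steep}). The outcome is a stability estimate whose constant does not depend on the length of the time interval (Proposition~\ref{PR:stab}). It applies around any solution close to the front, monotone or not. Hence the approximating solutions form a Cauchy family, and their limit obeys a comparison principle with data at $t=-\infty$. The same inequality shows that $\phi-\eps$ is a strict stationary subsolution. Bending it into a ball and sliding it around $K$ gives the limit in \eqref{Pinf}.

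Several of these tools are known. Correcting a solution by a time shift and a constant is the device of Fife and McLeod \cite{FM}. It is used for nonlocal equations in \cite{Chen}, and for the uniqueness of entire solutions in \cite{BHM,QLS}. The idea of deriving both monotonicity and uniqueness from the behaviour at $t=-\infty$ appears, for the Laplacian, in \cite{BHM2}. Radial subsolutions built from a planar front are found in \cite{GHS,YS}, and subsolutions are slid around an obstacle in \cite{BHM,BCHV}. Our arguments for strict monotonicity and H\"older continuity are shortened forms of those in \cite{BC}. The simplification comes from Lemma~\ref{LE:defect} and from using Lemma~\ref{LE:steep} for all the main steps, existence included.

\subsection{Organization of the paper}

Section~\ref{SE:cauchy} contains the stability estimate. In Section~\ref{SE:before} we construct $u$ and establish its properties, and in Section~\ref{SE:after} we study $u_\infty$. Assumptions \eqref{C1}--\eqref{C5} are in force throughout.

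\section{The Cauchy problem}\label{SE:cauchy}

\subsection{A comparison principle}

Let $X:=L^\infty(\Omega)$, $F(v):=Lv+f(v)$ and $M:=\|\Jd\|+\|f'\|$. The map $F:X\to X$ is $C^1$ and $2M$-Lipschitz. By \eqref{C3}, it preserves the closed subspace $C_b(\Ob)$ of bounded continuous functions. Thus \eqref{P} is an ordinary differential equation in $X$. By the Cauchy--Lipschitz theorem, every datum at any time generates a unique solution $v\in C^2(\R,X)$. This solution depends continuously on the datum, and it stays in $C_b(\Ob)$ if it starts there.

From now on, \emph{solution} means such a curve. Every bounded entire solution is one: its time derivative is bounded, so it is a Lipschitz curve in $X$, and it satisfies the integrated equation. For a $C^1$ curve $v$ in $X$, we put
$$\PP v:=\partial_tv-F(v).$$

\begin{lemma}[Comparison principle]\label{LE:comp}
Let $v,w\in C^1([s,t],X)$ satisfy $\PP v\le\PP w$ on $[s,t]$ and $v(s)\le w(s)$. Then $v\le w$ on $[s,t]$.
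\end{lemma}

\begin{proof}
The map $G:=F+M\,\mathrm{Id}$ is order preserving and $2M$-Lipschitz. Hence $d(\tau):=e^{M\tau}(v-w)(\tau)$ satisfies
$$\partial_\tau d\le e^{M\tau}\big(G(v)-G(w)\big)\le e^{M\tau}\big(G(w+(v-w)^+)-G(w)\big)\le2M\|d^+\|.$$
It follows that $\|d^+(\tau)\|\le2M\int_s^\tau\|d^+\|$, and Gr\"onwall's lemma gives $d^+=0$.
\end{proof}

\subsection{Two properties of the planar front}

By \eqref{C4}, $\phi$ is $C^2$ with bounded derivatives. Therefore
$$\Phi(t,x):=\phi(x_1+ct)$$
is a $C^1$ curve in $C_b(\Ob)$, and $\partial_t\Phi=L_0\Phi+f(\Phi)$ in $\R\times\R^N$. Fix $R>0$ such that $K\subset B_R$ and $J=0$ on $(R,\infty)$. Since $\delta$ is quasi-Euclidean, $k(x,y)=0$ for $|x-y|>R$, and
\begin{equation}\label{far}
Lv(x)=L_0v(x)\quad\text{whenever }|x|\ge2R.
\end{equation}

\begin{lemma}\label{LE:defect}
There is a continuous function $h\ge0$, with $\int_\R h<\infty$ and $h(-\infty)=0$, such that $\|\PP\Phi(\sigma)\|\le h(t)$ whenever $|\sigma-t|\le1$.
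\end{lemma}

\begin{proof}
We have $\PP\Phi=L_0\Phi-L\Phi$, which vanishes for $|x|\ge2R$. For $|x|<2R$, both terms involve only the values of $\Phi$ in $B_{3R}$. Hence $\|\PP\Phi(\sigma)\|$ is at most $1+M$ times the oscillation of $\Phi(\sigma,\cdot)$ on $B_{3R}$. With $\ell:=3R+c$, we may thus take
$$h(t):=(1+M)\big(\phi(ct+\ell)-\phi(ct-\ell)\big)=(1+M)\int_{-\ell}^{\ell}\phi'(ct+z)\dd z.$$
Its integral over $\R$ equals $2\ell(1+M)/c$.
\end{proof}

\begin{lemma}\label{LE:steep}
There are $\kappa,\omega,\eta>0$, with $\kappa\eta\le\min\{1,\omega\}$, such that, for all $z,p,b\in\R$,
\begin{equation}\label{key}
p\ge c\,\phi'(z)-\eta\ \text{ and }\ |b-\phi(z)|\le2\eta\quad\Longrightarrow\quad\kappa p-f'(b)\ge\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let us check that $\phi'>0$. If $\phi'(z)=0$, then $z$ is a minimum point of $\phi'$, so $\phi''(z)=0$. Differentiating \eqref{C4} gives $J_1\ast\phi'(z)=0$. Thus $\phi'$ vanishes on $z+S$, where $S:=\supp J_1=-S$, and by repetition on $z+S-S$. As $S$ has positive measure, $S-S$ is a neighbourhood of $0$ (Steinhaus' theorem). So the zero set of $\phi'$ is open and closed. It is empty because $\phi$ is not constant.

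Let $\omega:=\frac13\min\{|f'(0)|,|f'(1)|\}$. Then $-f'(\phi)\ge2\omega$ outside a compact interval, on which $\phi'$ has a positive minimum. Hence $\kappa c\,\phi'-f'(\phi)\ge2\omega$ on $\R$ for $\kappa$ large. Since $f'$ is uniformly continuous, any small $\eta$ now works.
\end{proof}

\subsection{A stability estimate}

We say that a curve $U$ is \emph{close to the front} on an interval if $\|U-\Phi\|\le\eta$ and $\|\partial_tU-\partial_t\Phi\|\le\eta$ there. Put $C:=1+(c\|\phi'\|+\eta)\kappa/\omega$.

\begin{prop}[Stability]\label{PR:stab}
Let $v$ be a solution and let $s\le t$. Suppose that either
\begin{enumerate}
\item[(a)] $U=\Phi$ and $g:=h$, or
\item[(b)] $U$ is a solution which is close to the front on $[s,t+1]$, and $g:=0$.
\end{enumerate}
Then, for each choice of sign,
$$m:=\|(v-U)^\pm(s)\|+\int_s^tg\le\eta\quad\Longrightarrow\quad\|(v-U)^\pm(t)\|\le Cm.$$
\end{prop}

\begin{proof}
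Define nonnegative functions $q$ and $\xi$ on $[s,t]$ by
$$q'+\omega q=g,\qquad q(s)=\|(v-U)^\pm(s)\|,\qquad\xi(\tau):=\kappa\int_s^\tau q.$$
Integrating the equation for $q$ gives $q+(\omega/\kappa)\,\xi\le m$. Consequently,
$$q\le m\le\eta,\qquad\xi\le\kappa m/\omega\le1,\qquad\xi'=\kappa q\le1.$$
In particular, $\sigma:=\tau\pm\xi(\tau)$ belongs to $[s,t+1]$, and $\|\PP U(\sigma)\|\le g(\tau)$ in both cases. Set
$$W(\tau):=U(\sigma)\pm q(\tau).$$
Since $L$ annihilates constants, the mean value theorem gives, for some $b=b(\tau,x)$ between $U(\sigma,x)$ and $W(\tau,x)$,
$$\pm\PP W(\tau)=\pm\PP U(\sigma)+q'+q\,\big(\kappa\,\partial_tU(\sigma)-f'(b)\big)\ge-g+q'+\omega q=0.$$
Here we used \eqref{key} with $z=x_1+c\sigma$. Moreover, $\pm(v-W)(s)\le0$, so Lemma~\ref{LE:comp} gives $\pm(v-W)(t)\le0$. Hence
\[
\pm(v-U)(t)\le\pm(W-U)(t)\le q(t)+(c\|\phi'\|+\eta)\,\xi(t)\le Cm.\qedhere
\]
\end{proof}

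\section{Before the front reaches the obstacle}\label{SE:before}

In this section we prove all the assertions of Theorem~\ref{TH} which do not involve $u_\infty$.

\subsection{Construction of the entire solution}

\begin{prop}\label{PR:exist}
There is a solution $u\in C^2(\R,C_b(\Ob))$ satisfying \eqref{past}. Moreover, for every solution $v$ and each choice of sign,
\begin{equation}\label{ancient}
\lim_{s\to-\infty}\|(v-\Phi)^\pm(s)\|=0\quad\Longrightarrow\quad\pm(v-u)\le0\ \text{ for all times.}
\end{equation}
\end{prop}

\begin{proof}
Let $H(t):=\int_{-\infty}^th$. Fix $T$ so negative that $(1+2M)\,CH+h\le\eta$ on $(-\infty,T+1]$. Every solution $U$ satisfies
$$\|\partial_tU-\partial_t\Phi\|=\|F(U)-F(\Phi)-\PP\Phi\|\le2M\|U-\Phi\|+h.$$
So $U$ is close to the front on any subinterval of $(-\infty,T+1]$ on which $\|U-\Phi\|\le CH$.

\step{Step 1. Existence}
For $s\le T$, let $u_s$ be the solution with $u_s(s)=\Phi(s)$. Proposition~\ref{PR:stab}(a) gives
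\begin{equation}\label{approx}
\|u_s(t)-\Phi(t)\|\le CH(t)\quad\text{for }s\le t\le T+1.
\end{equation}
Hence $u_s$ is close to the front on $[s,T+1]$. For $s'\le s$, we have $\|u_{s'}(s)-u_s(s)\|\le CH(s)\le\eta$ by \eqref{approx}. Proposition~\ref{PR:stab}(b), with $U=u_s$ and $v=u_{s'}$, then yields
$$\|u_{s'}(T)-u_s(T)\|\le C^2H(s).$$
Thus $u_s(T)$ converges in $C_b(\Ob)$ as $s\to-\infty$. Let $u$ be the solution whose value at time $T$ is this limit. By continuous dependence, $u_s(t)\to u(t)$ for every $t\in\R$. Therefore $\|u-\Phi\|\le CH$ on $(-\infty,T+1]$. This proves \eqref{past}, and shows that $u$ is close to the front on that interval.

\step{Step 2. Comparison from $t=-\infty$}
Under the hypothesis of \eqref{ancient}, we have $\|(v-u)^\pm(s)\|\to0$ as $s\to-\infty$. Apply Proposition~\ref{PR:stab}(b) with $U=u$ and a fixed $t\le T$, and let $s\to-\infty$. We obtain $\pm(v-u)(t)\le0$ for all $t\le T$. Lemma~\ref{LE:comp} extends this to later times.
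\end{proof}

\subsection{Further properties of the entire solution}

\begin{prop}\label{PR:prop}
The function $u$ is the only solution satisfying \eqref{past}. We have $0<u<1$ and $\partial_tu>0$ in $\R\times\Ob$, and
\begin{equation}\label{holder}
|u(t,x)-u(t,y)|\le\gamma^{-1}[J]_\alpha\,|x-y|^\alpha\quad\text{for all }t\in\R\text{ and }x,y\in\Ob.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is \eqref{ancient} with both signs. Taking $v=0$ and $v=1$ in \eqref{ancient} gives $0\le u\le1$. For $\tau>0$, the solution $v=u(\cdot+\tau)$ satisfies $v-\Phi\ge(u-\Phi)(\cdot+\tau)$, and the right-hand side tends to $0$ at $-\infty$. So \eqref{ancient} gives $u(\cdot+\tau)\ge u$, that is, $w:=\partial_tu\ge0$.

Suppose that $w(t_0,x_0)=0$. This is a minimum in time, so $\partial_tw(t_0,x_0)=0$. The equation $\partial_tw=Lw+f'(u)w$ then gives $\int_\Omega k(x_0,y)\,w(t_0,y)\dd y=0$. Hence $w(t_0,\cdot)$ vanishes on $\supp k(x_0,\cdot)$. By iteration and the $J$-covering property, it vanishes on $\Ob$. Then $u(t_0)$ is an equilibrium, so $u$ does not depend on $t$. This contradicts \eqref{past}, since $\Phi(t)$ has no uniform limit as $t\to-\infty$. Thus $\partial_tu>0$, which also forces $0<u<1$.

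Finally, let $x,y\in\Omega$ and $d(t):=u(t,x)-u(t,y)$. Subtracting the equations at $x$ and at $y$, we find
$$d'(t)+a(t)\,d(t)=\int_\Omega\big(k(x,\zeta)-k(y,\zeta)\big)\big(u(t,\zeta)-u(t,x)\big)\dd\zeta,$$
where $a(t):=\Jd(y)-\int_0^1f'\big(u(t,y)+\lambda d(t)\big)\dd\lambda\ge\gamma$. The right-hand side is at most $[J]_\alpha|x-y|^\alpha$ in absolute value, and $|d|\le1$. So, for all $s<t$,
$$|d(t)|\le e^{-\gamma(t-s)}+\gamma^{-1}[J]_\alpha|x-y|^\alpha.$$
Letting $s\to-\infty$ gives \eqref{holder} in $\Omega$, and in $\Ob$ by continuity.
\end{proof}

In particular, $u\in C^2(\R,C^{0,\alpha}(\Ob))$. Since $L$ is bounded on $C^{0,\alpha}(\Ob)$ by \eqref{C5} and $f'$ is Lipschitz, the equation shows that $\partial_tu$ and $\partial_t^2u$ are bounded in $C^{0,\alpha}(\Ob)$ as well.

\section{After the encounter with $K$}\label{SE:after}

\subsection{Convergence to a stationary solution}

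By Proposition~\ref{PR:prop}, $u(t,\cdot)$ increases as $t\to+\infty$ to a function $u_\infty:\Ob\to(0,1]$ which also satisfies \eqref{holder}. The convergence is locally uniform by Dini's theorem. Since $\Phi\to1$ locally uniformly, \eqref{future} follows. By dominated convergence, $\partial_tu(t,x)$ tends to $Lu_\infty(x)+f(u_\infty(x))$ for each $x\in\Ob$. This limit is $0$ because $u$ is bounded.

It remains to prove that $u_\infty(x)\to1$ as $|x|\to\infty$.

\subsection{The limit at infinity}

\begin{lemma}\label{LE:bump}
Let $0<\eps\le\eta$. For $\rho$ large, the function $\psi(x):=\phi(\rho-|x|)-\eps$ satisfies
$$L_0\psi+f(\psi)>0\ \text{ in }\R^N.$$
\end{lemma}

\begin{proof}
Write $x=|x|\,e$ with $|e|=1$, and let $z:=\rho-|x|$. By radial symmetry, $J_1\ast\phi(z)=\int_{\R^N}J(|y|)\,\phi(z-e\cdot y)\dd y$. Hence \eqref{C4} gives
$$L_0\psi(x)+f(\psi(x))=c\,\phi'(z)+f(\phi(z)-\eps)-f(\phi(z))-E(x),$$
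where
$$E(x):=\int_{|y|\le R}J(|y|)\,\big(\phi(z-e\cdot y)-\phi(\rho-|x+y|)\big)\dd y.$$
Since $\kappa\eps\le1$, the mean value theorem and \eqref{key} give, for some $b\in[\phi(z)-\eps,\phi(z)]$,
$$c\,\phi'(z)+f(\phi(z)-\eps)-f(\phi(z))\ge\eps\,\big(\kappa c\,\phi'(z)-f'(b)\big)\ge\omega\eps.$$
If $|x|\le\rho/2$, then $E(x)\le1-\phi(\rho/2-R)$. If $|x|>\rho/2$, then
$$|x+y|\le|x|+e\cdot y+\frac{|y|^2}{2|x|},$$
so that $E(x)\le\|\phi'\|R^2/\rho$. Both bounds are smaller than $\omega\eps$ for $\rho$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{TH}]
If $N=1$, then \eqref{C1} forces $K=\emptyset$, so $u=\Phi$ and $u_\infty\equiv1$. Let $N\ge2$ and $0<\eps\le\eta$. Take $\psi$ from Lemma~\ref{LE:bump}, with $\rho$ so large that $\psi(0)\ge1-2\eps$. Choose $r>0$ such that $\psi(x)<0$ for $|x|\ge r$. The function
$$\mu(a):=\min_{|x|\le r}\big(u_\infty(a+x)-\psi(x)\big)$$
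is continuous on the connected set $A:=\{a\in\R^N;\ |a|\ge r+2R\}$.

It is positive somewhere. Indeed, by \eqref{past}, $u_\infty\ge u(t)\ge\Phi(t)-\eps/2$ for some $t$. Hence $u_\infty(x)>1-\eps\ge\sup\psi$ whenever $x_1$ is large enough.

It never vanishes. If $\mu(a)=0$, then $u_\infty\ge\psi(\cdot-a)$ in all of $\Ob$, with equality at a point $x_0$ such that $|x_0|\ge2R$. By \eqref{far} and Lemma~\ref{LE:bump},
$$0=L_0u_\infty(x_0)+f(u_\infty(x_0))\ge L_0\psi(x_0-a)+f(\psi(x_0-a))>0,$$
which is absurd.

Therefore $\mu>0$ on $A$, and $u_\infty(a)>\psi(0)\ge1-2\eps$ for all $|a|\ge r+2R$. Since $\eps$ is arbitrarily small, the proof is complete.
\end{proof}

\subsection{Minimality of the stationary solution}

\begin{proof}[Proof of Corollary~\ref{COR}]
Let $\eps>0$, and choose $\ell$ such that $\widetilde u\ge1-\eps$ for $x_1\ge\ell$. Then $\Phi(s)-\widetilde u\le\max\{\eps,\phi(\ell+cs)\}$ in $\Omega$. Hence $\|(\widetilde u-\Phi(s))^-\|\to0$ as $s\to-\infty$. Applying \eqref{ancient} to the stationary solution $v=\widetilde u$, we get $u(t)\le\widetilde u$ for all $t$, and so $u_\infty\le\widetilde u$. The last assertion follows, since $u_\infty$ itself solves \eqref{Pinf}.
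\end{proof}

\end{document}
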